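\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Free plane curves and Hilbert functions]
{Free plane curves and Hilbert functions of Milnor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given for the theorem of Dimca and Sticlaru which detects the freeness of a plane curve from the Hilbert function of its Milnor algebra. The proof uses unique factorization and dimension counts, and needs no sheaves, duality theorems, Lefschetz properties or free resolutions.
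\end{abstract}

\maketitle

\section{Introduction}

A reduced curve $C:f=0$ in the complex projective plane $\PP^2$ is {\it free} when the relations among the partial derivatives of $f$ form a free module over the polynomial ring. The notion goes back to K. Saito \cite{KS}. A. Dimca and G. Sticlaru showed in \cite[Theorem 2.3]{DSt} that freeness can be read off the Hilbert function of the Milnor algebra $M(f)$, and in fact off its middle values and the total Tjurina number $\tau(C)$.

Their proof works with the bundle of logarithmic vector fields along $C$. It uses the cohomological splitting criterion and Serre duality. The reduction to the middle degree rests on a Lefschetz type theorem of Dimca and Popescu \cite{DPop}.

Later work offers a second route. One evaluates the middle values as in Dimca's proof of \cite[Theorem 1.2]{Drcc}, where cases are separated according to the parity of $\deg f$ and the least degree of a relation. One then applies the upper bounds for $\tau(C)$ due to du Plessis and Wall \cite{duPW}, together with their characterization of free curves by the case of equality. These results were reproved by Ellia \cite{E} using Chern classes and the zero scheme of a section, and by Dimca and Sticlaru \cite{DStBetti} using the minimal free resolution of $M(f)$. See also \cite{Dmax} and \cite{JNS}.

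The proof in this note assumes none of these results. We borrow from \cite{duPW} the cross product of two relations, which attaches to $C$ an ideal $B$, now called its Bourbaki ideal. The curve is free if $B$ is the unit ideal. Restriction to one line shows that the Hilbert function of the quotient by $B$ is nondecreasing, and an identity between binomial coefficients does the work of Serre duality. It follows, with no division into cases, that the two sides of the middle degree criterion differ by at least $t^2/4$, where $t$ is the initial degree of $B$. So the criterion forces $t=0$.

In the second section we prove the three short lemmas that are needed. Their relation to earlier work is described in Remark \ref{rkcredit}. In the third section we prove the theorem, see Theorem \ref{thmFREE}, and recover Dimca's solution of a conjecture from \cite{DSt}, see Corollary \ref{corCT}. The last section, which is not needed for the theorem, applies the cross product to the infinite series of free cuspidal curves found in \cite{DSt}.

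\section{Jacobian relations and Milnor algebras}

Let $S=\C[x,y,z]$ and let $C:f=0$ be a reduced curve of degree $d\geq 3$. We write $e=d-1$ and $\nabla f=(f_x,f_y,f_z)$. The Milnor algebra and the module of all relations are
$$M(f)=S/(f_x,f_y,f_z), \qquad AR(f)=\{\sigma\in S^3 : \sigma\cdot\nabla f=0\}.$$
A relation has degree $k$ if its entries lie in $S_k$. For any integer $k$, the dimensions of $S_k$, $M(f)_k$ and $AR(f)_k$ are denoted by $s_k$, $m(f)_k$ and $ar(f)_k$. Let $f_s=0$ be a smooth curve of degree $d$.

We use two standard facts. First, $m(f)_k=\tau(C)$ for large $k$, since the partial derivatives define a finite scheme of length $\tau(C)$, see \cite{CD}. Second, $ar(f_s)_j=0$ for $j<e$, since the partial derivatives of $f_s$ form a regular sequence.

The map $S_j^3\to S_{j+e}$ given by $\nabla f$ has kernel $AR(f)_j$ and cokernel $M(f)_{j+e}$. Hence for any integer $j$ one has
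\begin{equation}\label{eqM}
m(f)_{j+e}=s_{j+e}-3s_j+ar(f)_j.
\end{equation}
Subtracting the same formula for $f_s$, we get
\begin{equation}\label{eqS}
m(f)_{j+e}-m(f_s)_{j+e}=ar(f)_j \quad\text{for } j\leq d-2.
\end{equation}

Call a nonzero vector of polynomials {\it primitive} if its entries have no nonconstant common factor.

\begin{lem}\label{lemUFD}
Let $R$ be a polynomial ring over $\C$ and let $v,w\in R^3$. If $v$ is primitive and $v\times w=0$, then $w\in Rv$.
\end{lem}

\proof
The vectors are proportional over the fraction field, say $w=(g/g')v$ with $g,g'$ coprime. Then $g'$ divides every entry of $v$, so it is a constant.
\endproof

Fix a nonzero homogeneous relation $\rho\in AR(f)$ of least degree $r$, and set $r'=e-r$. The Koszul relations, such as $(f_y,-f_x,0)$, show that $\rho$ exists and that $r\leq e$. The vector $\rho$ is primitive because $r$ is minimal, and $\nabla f$ is primitive because $C$ has only finitely many singular points. For $\sigma\in AR(f)$ one has
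$$(\rho\times\sigma)\times\nabla f=(\rho\cdot\nabla f)\,\sigma-(\sigma\cdot\nabla f)\,\rho=0.$$
By Lemma \ref{lemUFD}, the formula
$$\rho\times\sigma=h(\sigma)\,\nabla f$$
therefore defines an $S$-linear map $h:AR(f)\to S$, and by the same lemma its kernel is $S\rho$. This map lowers degrees by $r'$. Let $B\subset S$ be its image, a homogeneous ideal, and set $b_k=\dim (S/B)_k$. Adding the dimensions of the kernel and the image gives
\begin{equation}\label{eqAR}
ar(f)_j=s_{j-r}+s_{j-r'}-b_{j-r'}
\end{equation}
for any integer $j$.

\begin{lem}\label{lemMON}
One has $b_k\leq b_{k+1}$ for any integer $k$.
\end{lem}

\proof
Since $\rho$ is primitive, its entries have finitely many common zeros in $\PP^2$. Choose a line $\ell=0$ avoiding them. The reduction of $\rho$ modulo $\ell$ is still primitive, since a common factor would give a common zero on this line.

Suppose that $g\in S$ and $\ell g\in B$, say $\ell g=h(\sigma)$. Then $\rho\times\sigma\equiv0$ modulo $\ell$, so Lemma \ref{lemUFD} for $R=S/(\ell)$ gives
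$$\sigma=q\rho+\ell\sigma' \quad\text{with } q\in S,\ \sigma'\in S^3.$$
As $\sigma$ and $\rho$ are relations, so is $\sigma'$. Applying $h$ we find $\ell g=\ell h(\sigma')$, and hence $g\in B$. Thus multiplication by $\ell$ is injective on $S/B$.
\endproof

\begin{lem}\label{lemID}
For large $k$, the number $b_k$ is equal to $b:=e^2-rr'-\tau(C)$. Moreover, if $i+j=d-4$ and $j\leq d-2$, then
\begin{equation}\label{eqID}
m(f)_{2d-5-j}+ar(f)_j-\tau(C)=b-b_{i-r'}-b_{j-r'}.
\end{equation}
\end{lem}

\proof
Set $p(k)=(k+1)(k+2)/2$. Then $s_k=p(k)$ for $k\geq-2$ and $p(k)=p(-3-k)$, so that
$$s_k+s_{-3-k}=p(k) \quad\text{for every integer } k.$$
Since $(i-r)+(j-r')=(i-r')+(j-r)=-3$, formula \eqref{eqAR} yields
$$ar(f)_i+ar(f)_j=p(i-r)+p(i-r')-b_{i-r'}-b_{j-r'}.$$
Now $2d-5-j=i+e$ and $i\geq-2$. Using \eqref{eqM} and then $r+r'=e$, we get
\begin{align*}
m(f)_{2d-5-j}+ar(f)_j
&=p(i+e)-3p(i)+p(i-r)+p(i-r')-b_{i-r'}-b_{j-r'}\\
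&=e^2-rr'-b_{i-r'}-b_{j-r'}.
\end{align*}
This is \eqref{eqID}. For large $i$ one has $m(f)_{i+e}=\tau(C)$ and $ar(f)_j=b_{j-r'}=0$, and hence $b_{i-r'}=b$.
\endproof

\begin{rk}\label{rkcredit}
Lemma \ref{lemUFD} and the map $h$ come from du Plessis and Wall \cite{duPW}, see also \cite[Section 3]{Dmax}. The value of $b$ is known, and so is the saturation of $B$, which implies Lemma \ref{lemMON}. See \cite[Theorem 5.1]{DStJump} for an approach through sheaves, and \cite[Theorem 2.1]{JNS} for one through Ext modules and free resolutions. Restricting to a line which avoids the zeros of a section is a familiar device for vector bundles, used in this setting in \cite[Section 5]{DStJump}. Here it is applied directly to triples of polynomials.
\end{rk}

\section{The numerical characterization of free divisors}

The curve $C$ is free when $AR(f)$ has a basis consisting of two homogeneous relations. Their degrees are the {\it exponents} of $C$. We set $T=3(d-2)$, write $[u]$ for the integral part of $u$, and recall the invariants used in \cite{DSt}.

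\begin{definition}
Assume that $C$ is singular.

\noindent (i) The {\it coincidence threshold} $ct(f)$ is the largest $q$ such that $m(f)_k=m(f_s)_k$ for all $k\leq q$.

\noindent (ii) The {\it stability threshold} $st(f)$ is the smallest $q$ such that $m(f)_k=\tau(C)$ for all $k\geq q$.

\noindent (iii) The integer $mdr(f)$ is the least degree of a relation outside the submodule generated by the Koszul relations.
\end{definition}

The Koszul relations have degree $d-1$, so $mdr(f)=r$ whenever $r\leq d-2$. The following result is \cite[Theorem 2.3]{DSt}, where it is stated for $d\geq4$.

\begin{thm}\label{thmFREE}
Let $C:f=0$ be a reduced plane curve of degree $d\geq3$. The following conditions are equivalent.

\noindent (i) The curve $C$ is free.

\noindent (ii) One has $ar(f)_{d-2}\neq0$ and
$$m(f)_{2d-5-j}+ar(f)_j=\tau(C) \quad\text{for } -1\leq j\leq d-2.$$

\noindent (iii) One has $m(f)_{[T/2]}+m(f)_{T-[T/2]}-m(f_s)_{[T/2]}=\tau(C)$.

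\noindent When these conditions hold, $st(f)=2d-4-mdr(f)=T-ct(f)$.
\end{thm}

\proof
Assume (i), and let $r\leq d_2$ be the exponents. Then $ar(f)_j=s_{j-r}+s_{j-d_2}$, so \eqref{eqAR} gives $b_{j-r'}=s_{j-r'}-s_{j-d_2}$. This sequence is bounded by Lemma \ref{lemID}, which forces $d_2=r'$. Hence all the $b_k$ vanish, as does $b$, and \eqref{eqID} becomes
\begin{equation}\label{eqFREE}
m(f)_{2d-5-j}+ar(f)_j=\tau(C) \quad\text{for all } j\leq d-2.
\end{equation}
Moreover $r\leq e/2\leq d-2$, so $ar(f)_{d-2}\ne0$. This proves (ii).

Next set $j_0=[d/2]-2$, so that $[T/2]=j_0+e$ and $T-[T/2]=2d-5-j_0$. By \eqref{eqS}, condition (iii) is exactly the equality in (ii) for $j=j_0$. Thus (ii) implies (iii).

To show that (iii) implies (i), let $t\geq 0$ be the least degree of a nonzero form in $B$. Such a form exists because the sequence $b_k$ is bounded. Lemma \ref{lemMON} gives
\begin{equation}\label{eqLOW}
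b\geq b_{t-1}=s_{t-1}=\frac{t(t+1)}{2}.
\end{equation}
A nonzero form in $B_t$ is the image of a nonzero relation of degree $t+r'$, so $t+r'\geq r$. Take $j=j_0$ and $i=d-4-j_0$ in \eqref{eqID}. Both are at most $e/2-1$, so both $i-r'$ and $j-r'$ are at most
$$\frac e2-1-r'=\frac{r-r'}{2}-1\leq\frac t2-1.$$
For any integer $k\leq t/2-1$ one has $b_k\leq s_k\leq t(t+2)/8$. Therefore
\begin{equation}\label{eqKEY}
m(f)_{2d-5-j_0}+ar(f)_{j_0}-\tau(C)\geq\frac{t(t+1)}2-\frac{t(t+2)}4=\frac{t^2}{4}.
\end{equation}
If (iii) holds, the left hand side is zero and so $t=0$. Then $h(\sigma)=1$ for some homogeneous relation $\sigma$. Since $\ker h=S\rho$, we get $AR(f)=S\rho\oplus S\sigma$, and $C$ is free.

Finally we read off the thresholds of a free curve. The first nonzero value of $ar(f)_j$ occurs at $j=r\leq d-2$. Hence $mdr(f)=r$, while \eqref{eqS} gives $ct(f)=r+d-2$ and \eqref{eqFREE} gives $st(f)=2d-4-r$. These are the claimed formulas.
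\endproof

\begin{rk}
The integer $t$ is the {\it type} of $C$ in the sense of Abe, Dimca and Pokora \cite{ADP}, since $t+r'$ is the least degree of a relation outside $S\rho$. The count \eqref{eqLOW} is the one made by Ellia for the zero scheme of a section in the proof of \cite[Theorem 6 (ii)]{E}, with $t$ in place of $r-r'$. The inequality \eqref{eqLOW} itself is obtained from graded Betti numbers in \cite[Corollary 5.2]{DStBetti}.
\end{rk}

Conjecture 2.7 in \cite{DSt} asserts that the equality $ct(f)+st(f)=T$ characterizes free curves. Dimca proved it in the following stronger form in \cite[Theorem 1.6]{Dmax}, by way of nearly free curves. It also follows directly from the above.

\begin{cor}\label{corCT}
If $C$ is singular and not free, then $ct(f)+st(f)\geq T+2$.
\end{cor}

\proof
Since $r\leq d-1$, formula \eqref{eqS} gives $ct(f)\geq r+d-2$. It is thus enough to find $j\leq r-2$ with $m(f)_{2d-5-j}\neq\tau(C)$, as then $st(f)\geq 2d-2-r$. Note that $ar(f)_j=0$ for such $j$.

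If $j_0\leq r-2$, then $j=j_0$ works, because (iii) fails. Otherwise $r<r'$, and we take $j=r-2$ and $i=r'-1$ in \eqref{eqID}. Both $i-r'$ and $j-r'$ are negative, so $m(f)_{2d-5-j}-\tau(C)=b$. This is positive by \eqref{eqLOW}, since $t\geq1$ for a curve which is not free.
\endproof

\section{A series of irreducible free divisors}

The rational cuspidal curves below were shown to be free in \cite[Theorem 4.6]{DSt}, by listing two explicit relations and applying results of Simis and Toh\u aneanu \cite{ST}. Only the simpler of these two relations has to be written out in full.

\begin{prop}
For $k\geq2$, the curve
$$C: f=(y^{k-1}z+x^k)^2y-x^{2k+1}=0$$
is free with exponents $(k,k)$, and $\tau(C)=3k^2$.
\end{prop}

\proof
Set $w=x^k+y^{k-1}z$ and $q=x^k+(2k-1)y^{k-1}z$. Then
$$f_x=2kx^{k-1}yw-(2k+1)x^{2k},\qquad f_y=qw,\qquad f_z=2y^kw.$$
Modulo the ideal $(q,y^k)$ one has $yw\equiv yq\equiv0$, and also
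$$x^{2k}\equiv(2k-1)^2y^{2k-2}z^2\equiv0$$
because $k\geq 2$. Hence $f_x=\alpha q+2\beta y^k$ for some $\alpha,\beta\in S_k$. The vectors
$$\rho=(0,-2y^k,q),\qquad \sigma=(w,-\alpha,-\beta)$$
satisfy $\rho\times\sigma=\nabla f$, and in particular both are relations. The construction of $h$ requires only that the relation $\rho$ be primitive, which is the case here. As $h(\sigma)=1$, we get $AR(f)=S\rho\oplus S\sigma$. Thus $r=r'=k$ and $B=S$, and Lemma \ref{lemID} gives $\tau(C)=(2k)^2-k^2=3k^2$.
\endproof

\end{document}
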